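\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}{m_{\mathrm c}}

\begin{document}

\begin{center}
{\Large\textbf{Charged particles and black holes from covariant T-duality}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The charged black holes obtained so far from Padmanabhan's T-duality propagator rely on smearing the source in flat space and on adding a stress by hand. In this paper we solve the nonlocal Einstein--Maxwell equations without either step, for any number of static point sources whose charges equal their masses. The form factor is built from the wave operator of the unknown spacetime, and the solutions hold to all orders in Newton's constant. We prove that there is a critical mass $\mc$, with $l_0\le \mc<2.24\,l_0$, where $l_0$ is the zero-point length. A smooth, geodesically complete solution exists if and only if every source is lighter than $\mc$. A heavier source, taken alone, is an extremal Reissner--Nordstr\"om black hole with no T-duality correction. Moreover, the exterior of every extremal Reissner--Nordstr\"om black hole of mass $M\ge 7l_0$ is a limit of smooth horizonless solutions whose curvature invariants are bounded in terms of $l_0$ alone.
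\end{abstract}

\section{Introduction}

Many approaches to quantum gravity predict that distances below some minimal length have no operational meaning. It is much less clear what such a length does to a strong gravitational field. A point source is the simplest test. The minimal length should spread it out, while its own gravity changes the geometry in which that length is measured.

Path integral duality gives a definite way to introduce a minimal length \cite{Pad}. A path of Schwinger proper time $s$ receives the weight
\begin{equation}
\omega(s)=e^{-l_0^2/4s},
\end{equation}
so that the massless Euclidean propagator becomes
\begin{equation}
\int_0^\infty ds\,\omega(s)\,e^{-sk^2}=\frac{l_0}{k}K_1(l_0k).
\label{prop}
\end{equation}
The same expression follows from string T-duality \cite{FSP}. It replaces the potential $1/r$ by $1/\sqrt{r^2+l_0^2}$.

Nicolini, Spallucci and Wondrak used this potential to construct a neutral regular black hole \cite{NSW}. Gaete, Jusufi and Nicolini \cite{GJN} then added charge and spin. Their static metric has
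\begin{equation}
-g_{00}=1-\frac{2Mr^2}{(r^2+l_0^2)^{3/2}}+\frac{Q^2r^2F(r)}{(r^2+l_0^2)^2},
\qquad M=m_0+\frac{3\pi Q^2}{32\,l_0},
\label{gjn}
\end{equation}
where $F$ is an explicit bounded function and $m_0$ is the bare mass. The derivation leaves three problems open:
\begin{enumerate}[i)]
\item The form factor is evaluated in flat space, although it acts where the curvature is largest.
\item The equation of state $p_r=-\rho$ is postulated, and an extra tangential stress is added to restore conservation. An action for this stress is left for later work.
\item At first order in the mass, $g_{00}$ does not return the T-duality potential from which it was built.
\end{enumerate}

These problems have persisted. Chen, Jusufi and Singleton \cite{CJS} stress that \eqref{gjn} has not been derived from a covariant action. They also find that its extremal branch needs a negative bare mass beyond a horizon radius of about $2.61\,l_0$. In nonlocal gravity at large, static point sources are treated by linearization, by a flat d'Alembertian or by an ansatz for the nonlinear terms \cite{BGN,Cad}. The known mass gap for black hole formation was obtained in the linearized theory \cite{Fro}. Exact solutions with null sources exist \cite{waves}. Exact regular vacuum black holes were recently found in nonlocal quasitopological gravity, where the coupling to matter remains open \cite{BCHM}.

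Here we remove all three problems for sources whose charge equals their mass. We show that the covariant nonlocal equations close on the Majumdar--Papapetrou class \cite{MP}, where they become one nonlinear equation for one function. We then determine exactly when this equation has a regular solution, for any number of sources in any positions. To our knowledge, these are the first static solutions in which point sources are smeared by the T-duality form factor of their own curved spacetime.

The closest classical relatives of our solutions are Bonnor stars and their quasi-black hole limits \cite{BW,LW,LZ}. There the density is chosen freely, and no critical mass occurs. Here the field equations fix the density.

Our scope is narrower than that of \cite{GJN} in one respect: we treat neither spin nor a general charge-to-mass ratio. The outcome is also different. Our regular solutions have no horizon, and we do not construct a regular interior behind one.

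Section \ref{sec:field} sets up the field equations and reduces them. Section \ref{sec:crit} establishes the critical mass. Section \ref{sec:heavy} deals with black holes of large mass, and Section \ref{sec:final} compares the results with \eqref{gjn}.

\section{Field equations and static spacetime}
\label{sec:field}

We set $G=c=1$, use Gaussian units, and write $\nabla^2$ for the Laplacian of flat $\R^3$. Up to sign conventions, the system proposed in \cite{GJN} is
\begin{equation}
\frac{1}{8\pi}G^{\mu\nu}-T^{\mu\nu}_{\rm em}=\mathcal O^{-1}(\Box)\,T^{\mu\nu},
\qquad
\frac1{4\pi}\nabla_\nu F^{\mu\nu}=\mathcal O^{-1}(\Box)\,J^\mu .
\label{system}
\end{equation}
Here $T_{\rm em}^{\mu\nu}$ is the ordinary Maxwell tensor, and $T^{\mu\nu}$, $J^\mu$ describe point particles. By \eqref{prop}, the form factor is an average of heat operators:
\begin{equation}
\mathcal O^{-1}(\Box)=l_0\sqrt{-\Box}\,K_1\big(l_0\sqrt{-\Box}\big)=\int_0^\infty ds\,\omega'(s)\,e^{s\Box}.
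\label{form}
\end{equation}

In curved spacetime one must specify the lower-order terms in $\Box$. Padmanabhan's rule modifies the propagator of the exchanged field, and on a charged background gravitons and photons mix. We therefore use the kinetic operator of the coupled system. The idea of building a form factor from the linearized local equations appears in \cite{Mod}.

Let $e^a{}_\mu$ be the vierbein, and collect the left-hand sides of \eqref{system} into the pair of densities
\begin{equation}
\mathcal E[e,A]=\sqrt{-g}\,\Big(\big[\tfrac1{8\pi}G^{\mu\nu}-T^{\mu\nu}_{\rm em}\big]e_{a\nu},\ \tfrac1{4\pi}\nabla_\nu F^{\mu\nu}\Big).
\end{equation}
To any pair $Y=\sqrt{-g}\,(T^\mu{}_a,J^\mu)$ we associate the field variation $Y^\flat$ given by
\begin{equation}
\delta e^a{}_\mu=8\pi\big(T_\mu{}^a-\tfrac12T\,e^a{}_\mu\big),\qquad \delta A_\mu=4\pi J_\mu ,
\label{flat}
\end{equation}
and we define
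\begin{equation}
\D Y=-\frac{d}{d\epsilon}\,\mathcal E\big[(e,A)+\epsilon Y^\flat\big]\Big|_{\epsilon=0}.
\end{equation}
The operator $\D$ is linear, generally covariant and gauge invariant. In flat space a conserved source gives a variation in de Donder and Lorenz gauge, with trace-reversed metric perturbation $16\pi T_{\mu\nu}$. Then $\delta G_{\mu\nu}=-8\pi\Box T_{\mu\nu}$ and $\delta(\partial_\nu F^{\mu\nu})=-4\pi\Box J^\mu$, so that $\D Y=\Box Y$. Our field equations are
\begin{equation}
\mathcal E[e,A]=\mathcal O^{-1}(\D)\,X,
\label{eom}
\end{equation}
where $X$ is the point particle source and $\D$ is computed on the solution itself. Linearized about flat space, they give both gravitons and photons the propagator \eqref{prop}.

We look for solutions of the form
\begin{equation}
ds^2=-U^{-2}dt^2+U^2d\mathbf x^2,\qquad A=U^{-1}dt,
\label{mp}
\end{equation}
with $e^0=U^{-1}dt$, $e^i=U\,dx^i$, and $U(x)\to1$ at infinity. For any $U>0$, the orthonormal components of the Einstein tensor are
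\[
G_{\hat0\hat0}=-\frac{2\nabla^2U}{U^3}+\frac{|\nabla U|^2}{U^4},\qquad
G_{\hat\imath\hat\jmath}=\frac{\delta_{ij}|\nabla U|^2-2\,\partial_iU\partial_jU}{U^4},\qquad G_{\hat0\hat\imath}=0 .
\]
The electric field is $-\nabla U/U^2$, and its Maxwell tensor accounts for all the terms quadratic in $\nabla U$. What remains is static dust with equal mass and charge densities \cite{MP}. Dust of proper density $\rho=\nu/U^3$ corresponds to the pair
\begin{equation}
Y[\nu]=\nu\,\delta^\mu_t\,\big(-\delta^0_a,\ 1\big),
\end{equation}
whose components do not involve $U$. Thus
\begin{equation}
\mathcal E=Y\Big[-\frac{\nabla^2U}{4\pi}\Big],\qquad X=Y\Big[\sum_i m_i\,\delta^3(x-x_i)\Big],
\label{EX}
\end{equation}
for particles of mass and charge $m_i>0$ at finitely many distinct points $x_i$.

The key fact is that $\D$ preserves this class of sources. For $Y=Y[\nu]$, Eq.~\eqref{flat} gives
\[
\delta e^0=-4\pi\rho\,e^0,\qquad \delta e^i=4\pi\rho\,e^i,\qquad \delta A=-4\pi\rho\,A .
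\]
This is precisely the variation of \eqref{mp} under $\delta U=4\pi\nu/U^2$. Differentiating \eqref{EX}, we obtain
\begin{equation}
\D\,Y[\nu]=Y\big[\nabla^2(\nu/U^2)\big].
\label{closure}
\end{equation}
In other words, $\D$ acts on $\nu/U^2$ as $U^{-2}\nabla^2$, which is the d'Alembertian of \eqref{mp} on static scalars. All components of \eqref{eom} therefore reduce to one scalar equation. No equation of state and no extra stress are needed.

These solutions also admit an action. Let $\sqrt{-g}\,\mathfrak J^\mu$ be the current part of $\mathcal O^{-1}(\D)X$. It is conserved on any background, since the current part of $\D Y$ is the divergence of an antisymmetric density. Consider
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big[\frac{R-F_{\mu\nu}F^{\mu\nu}}{16\pi}+A_\mu\mathfrak J^\mu-\sqrt{-\mathfrak J_\mu\mathfrak J^\mu}\,\Big].
\label{action}
\end{equation}
Varying at fixed $\sqrt{-g}\,\mathfrak J^\mu$ gives the Einstein--Maxwell equations with dust, which hold. All nonlocal variations, including those of the worldlines, enter through
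\[
(A_\mu+u_\mu)\,\delta(\sqrt{-g}\,\mathfrak J^\mu),
\]
where $u_\mu$ is the velocity of the dust. On \eqref{mp} one has $A_\mu+u_\mu=0$. Hence our regular solutions are stationary points of \eqref{action}, under any prescription for time-dependent fields that makes $\mathfrak J$ differentiable. The proofs below use only \eqref{eom}.

\subsection{T-duality improved line element}

By \eqref{closure}, $e^{s\D}$ evolves the density according to $\partial_s\nu=\nabla^2(\nu/U^2)$. This is the diffusion of a Brownian particle whose clock runs at the rate $U^2$. We use this representation, together with standard facts on Brownian motion \cite{RY}.

Let $B_\xi$ be Brownian motion in $\R^3$ with generator $\nabla^2$, started at $y$. Let $\tau$ be an independent random time with $\mathbb P(\tau\le s)=\omega(s)$. For a Borel function $W:\R^3\to[0,\infty]$, define
\[
s_W(\xi)=\int_0^\xi W(B_{\xi'})^2\,d\xi',\qquad \zeta_W=\inf\{\xi: s_W(\xi)>\tau\},
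\]
and
\begin{equation}
V_W(x,y)=\E_y\,\frac1{|x-B_{\zeta_W}|},
\end{equation}
with the convention $1/|x-B_\infty|=0$. By \eqref{form}, a unit source at $y$ is smeared into the law of $B_{\zeta_U}$, and $V_U$ is the Newtonian potential of this law. Therefore \eqref{eom} reads
\begin{equation}
U=\T U,\qquad (\T W)(x)=1+\sum_i m_i\,V_W(x,x_i).
\label{fix}
\end{equation}
A \emph{solution} will mean a Borel function $U:\R^3\to[1,\infty]$ obeying \eqref{fix} at every point. Unbounded $U$ are allowed, so that black holes are included.

The strong Markov property gives, for every test function $\varphi$,
\begin{equation}
\int\varphi(x)\,V_W(x,y)\,d^3x=4\pi\,\E_y\int_0^\infty\varphi(B_\xi)\,\omega\big(s_W(\xi)\big)\,d\xi .
\label{path}
\end{equation}
Thus $V_U$ is Padmanabhan's path integral, with the proper time measured in the physical geometry.

Below, $\varkappa=0.9159\ldots$ is Catalan's constant, and $(D_\lambda W)(x)=\lambda W(\lambda x)$.

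\begin{lemma}\label{l1}
The potential $V_W$ has the following properties.
\begin{enumerate}[i)]
\item If $W\le W'$, then $V_W\le V_{W'}\le1/|x-y|$. If $W_n\uparrow W$, then $V_{W_n}\uparrow V_W$.
\item For a constant $K$, $V_K=(|x-y|^2+l_0^2/K^2)^{-1/2}$. Moreover, $V_{D_\lambda W}(x,y)=\lambda V_W(\lambda x,\lambda y)$.
\item If $W\le W'$ on the ball of radius $d$ about $y$, then $V_W(x,y)\le V_{W'}(x,y)+1/d$ for all $x$.
\item If $W\ge K$ on that ball, then
\[
V_W(x,y)\ge\frac{\exp(-\varkappa\, l_0^2/K^2d^2)}{\max(|x-y|,d)} .
\]
\item If $W(z)\ge\alpha/|z-y|$ near $y$, for some $\alpha>0$, then $V_W(x,y)=1/|x-y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The function $1/|x-z|$ is positive and superharmonic in $z$. By optional stopping, applied to its truncations if $x=y$, the expectation of $1/|x-B_\zeta|$ decreases when the stopping time $\zeta$ increases. A larger $W$ gives a smaller $\zeta_W$, which proves the inequalities. If $W_n\uparrow W$, then $\zeta_{W_n}\downarrow\zeta_W$. Fatou's lemma gives $V_W\le\lim V_{W_n}$, and the opposite inequality was just proved.

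ii) For constant $K$, the potential is
\[
4\pi\int_0^\infty\omega(K^2\xi)\,(4\pi\xi)^{-3/2}e^{-|x-y|^2/4\xi}\,d\xi,
\]
which has the stated value. The second claim is Brownian scaling.

iii) Let $\eta$ be the exit time from the ball. Then $\zeta_W\ge\min(\zeta_{W'},\eta)$, so $V_W\le V_{W'}+\E_y|x-B_\eta|^{-1}$. By Newton's theorem, the last term equals $1/\max(|x-y|,d)$.

iv) By i), we may take $W=K$ in the ball and $W=0$ outside. Let $\Theta$ be the total time that $B$ spends in the ball. If $\tau<K^2\Theta$, the path stops in the closed ball. Its stopping point has a spherically symmetric law, so Newton's theorem gives
\[
V_W\ge \frac{\E\,\omega(K^2\Theta)}{\max(|x-y|,d)} .
\]
The Ciesielski--Taylor formula \cite{CT} states that $\E\,e^{-q\Theta}=1/\cosh(d\sqrt q)$. Hence
\[
\E\,\Theta^{-1}=\int_0^\infty\frac{dq}{\cosh(d\sqrt q)}=\frac{4\varkappa}{d^2}.
\]
Jensen's inequality now yields $\E\,\omega(K^2\Theta)\ge\exp(-\varkappa l_0^2/K^2d^2)$.

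v) By scaling, the law of $I(\xi)=\int_0^\xi|B_{\xi'}-y|^{-2}d\xi'$ does not depend on $\xi>0$. But $I(\xi/2)<I(\xi)$ whenever $I(\xi)$ is finite. Hence $I(\xi)=\infty$ almost surely, and $\zeta_W=0$.
\end{proof}

We next show that bounded solutions are regular. Given a solution $U$, let $\hat U$ denote $\T U$ computed with $l_0/2$ in place of $l_0$. Clearly $U\le\hat U$.

\begin{lemma}\label{l2}
Let $U$ be a bounded solution.
\begin{enumerate}[i)]
\item $U$ is smooth, and $0<-\nabla^2U\le4U^2(\hat U-1)/l_0^2$.
\item The spacetime \eqref{mp} is geodesically complete, globally hyperbolic and asymptotically flat, with mass and charge $\sum_im_i$. It obeys the dominant and strong energy conditions.
\item Suppose that $W/\Gamma\le U\le\hat U\le\Gamma W$, for a constant $\Gamma$ and a function $W>0$ with $|\nabla(1/W)|\le1/l_0$. Then, in the static orthonormal frame,
\begin{equation}
|\nabla^j\mathrm{Riem}|\le C_j\,l_0^{-j-2},\qquad j=0,1,2,\dots,
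\label{curv}
\end{equation}
where $C_j$ depends only on $j$ and $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Put $z=l_0^2/4s$ and $\chi_k(s)=z^ke^{-z}$. Define $\Phi_k$ by
\[
\int\varphi\,\Phi_k\,d^3x=4\pi\sum_im_i\,\E_{x_i}\int_0^\infty\varphi(B_\xi)\,\chi_k\big(s_U(\xi)\big)\,d\xi .
\]
By \eqref{path}, $\Phi_0=U-1$. We have $\chi_k\le c_ke^{-z/4}$ for constants $c_k$, with $c_2=(8/3e)^2<1$. Since $e^{-z/4}$ is the weight that defines $\hat U$,
\[
0\le\Phi_k\le c_k(\hat U-1).
\]
The right-hand side is bounded, by Lemma \ref{l1} i) and ii).

Apply It\^o's formula to $\varphi(B_\xi)\chi_k(s_U(\xi))$. This product vanishes at $\xi=0$ and, by transience, for large $\xi$. Using $\chi_k'=4(\chi_{k+2}-k\chi_{k+1})/l_0^2$, we obtain, in the sense of distributions,
\begin{equation}
-\nabla^2\Phi_k=\frac{4U^2}{l_0^2}\,\big(\Phi_{k+2}-k\,\Phi_{k+1}\big).
\label{hier}
\end{equation}
All right-hand sides are bounded. In particular, $U-1$ is the potential of a bounded integrable density, so it is continuous. Interior estimates for Poisson's equation \cite{GT} put every $\Phi_k$ in $C^{1,\alpha}$. Then \eqref{hier} puts every $\Phi_k$ in $C^{3,\alpha}$, and so on.

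The case $k=0$ of \eqref{hier} gives the upper bound on $-\nabla^2U$. Strict positivity of $\Phi_2$ follows from $\xi\le s_U(\xi)\le(\sup U)^2\xi$.

ii) Along a geodesic of energy $E$ and constant norm $\varepsilon$, one has $\dot t=EU^2$ and $|\dot{\mathbf x}|^2=E^2+\varepsilon/U^2$. Both are bounded, so the geodesic is complete. The coordinate speed of light is at most $1$, so the surfaces of constant $t$ are Cauchy surfaces.

Lemma \ref{l1} gives $\T1\le U\le H$, where $H=1+\sum_im_i/|x-x_i|$. Hence $U=H+O(|x|^{-3})$. Since $s_U(\xi)\ge\xi$, we also have $\Phi_k=O(|x|^{-2k-1})$. By \eqref{hier}, the expansion of $U$ can therefore be differentiated, which gives asymptotic flatness and the values of the mass and charge. The total stress tensor is that of positive dust plus a Maxwell field, and both obey the two energy conditions.

iii) Fix $x_0$ and let $W_0=W(x_0)$. Use the coordinate $w=W_0(x-x_0)/l_0$. On $|w|\le1/2$, the gradient bound gives $W\le2W_0$. The functions $f_k=\Phi_k/W_0$ and $v=U/W_0$ are then bounded there in terms of $k$ and $\Gamma$. They satisfy
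\[
-\nabla_w^2f_k=4v^2(f_{k+2}-kf_{k+1}),\qquad v-f_0=\text{const}.
\]
Repeat the interior estimates on nested balls. Each order of differentiation involves finitely many $f_k$, so all derivatives of $v$ at $w=0$ are bounded in terms of their order and $\Gamma$. Since $W_0\le\Gamma U(x_0)$, this means
\begin{equation}
|\partial^jU|\le C_j'\,U^{j+1}/l_0^j .
\label{der}
\end{equation}
The frame components of $\nabla^j\mathrm{Riem}$ are polynomials in the quantities $U^{-p-1}\partial^pU$, with $j+2$ derivatives in each term. This proves \eqref{curv}.
\end{proof}

\section{Critical mass}
\label{sec:crit}

We can now state the main result.

\begin{theorem}\label{t1}
There is a mass $\mc$, equal to $l_0$ times a pure number, with
\begin{equation}
l_0\le\mc\le\sqrt{2e\varkappa}\;l_0<2.24\,l_0,
\label{window}
\end{equation}
such that the following holds for all distinct points $x_i$ and masses $m_i>0$.
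\begin{enumerate}[i)]
\item The iteration $U^{(0)}=1$, $U^{(n+1)}=\T U^{(n)}$ converges monotonically to the smallest solution.
\item This solution is bounded, and hence smooth and geodesically complete, if and only if $m_i<\mc$ for every $i$.
\item If $m_i\ge\mc$, then every solution has $V_U(x,x_i)=1/|x-x_i|$. If all the masses are at least $\mc$, the only solution is
\[
U=1+\sum_i\frac{m_i}{|x-x_i|}.
\]
\item For a single source of mass $m<\mc$ at the origin, the bounded solution $u_m$ is unique and spherically symmetric. It obeys \eqref{curv} with constants independent of $m$. As $m\uparrow\mc$, it increases to $1+\mc/r$, where $r=|x|$.
\end{enumerate}
\end{theorem}

The solution in iii) describes extremal black holes with horizons at the points $x_i$ \cite{HH}. The proof combines Lemma \ref{l1} with two standard tools, monotone iteration and the sliding method \cite{slide}.

\begin{proof}
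\emph{Step 1: iteration.} By Lemma \ref{l1} i), the map $\T$ preserves order and commutes with increasing limits. Since $U^{(1)}\ge U^{(0)}$, the iterates increase to a solution. Call $\bar U$ a supersolution if $\bar U\ge\T\bar U$. By induction, every supersolution lies above all the iterates. This proves i). It also shows that a bounded solution exists whenever a bounded supersolution does.

\emph{Step 2: one source.} Place the source at the origin, and let $\mathcal I$ be the set of masses that admit a bounded solution. A solution for one mass is a supersolution for any smaller mass. For $m<l_0$, the constant $K=l_0/(l_0-m)$ is a supersolution, because
\[
\T K\le1+mK/l_0=K .
\]
Thus $\mathcal I$ is an interval containing $(0,l_0)$.

If $U$ is a solution, Lemma \ref{l1} ii) gives
\begin{equation}
D_\lambda U=\lambda+m\,V_{D_\lambda U}(\cdot,0).
\label{dil}
\end{equation}
When $U$ is bounded, so is $V_{D_2U}$. Hence $D_2U$ is a supersolution for all masses slightly larger than $m$, and $\mathcal I$ is open.

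To bound $\mathcal I$, take a bounded solution and put
\begin{equation}
\beta(r)=r\min_{|x|\le r}U(x).
\label{beta}
\end{equation}
This function is continuous and runs from $0$ to $\infty$. Lemma \ref{l1} iv), with $d=r$ and $K=\beta/r$, gives
\[
\beta>m\exp(-\varkappa l_0^2/\beta^2).
\]
At a radius where $\beta=\sqrt{2\varkappa}\,l_0$, this reads $m<\sqrt{2e\varkappa}\,l_0$.

Therefore $\mathcal I=(0,\mc)$, with $\mc$ in the range \eqref{window}. Equation \eqref{fix} is invariant under a common rescaling of $x$, $m$ and $l_0$, so $\mc/l_0$ is a pure number.

\emph{Step 3: uniqueness.} Let $U$ and $U'$ be bounded solutions for the same mass. Both are continuous and tend to $1$ at infinity, so $\lambda\mapsto D_\lambda U$ is continuous in the supremum norm. Since $D_\lambda U\ge\lambda$, there is a smallest $\lambda_0\ge1$ with $D_{\lambda_0}U\ge U'$. By \eqref{dil},
\[
U'=\T U'\le\T D_{\lambda_0}U=D_{\lambda_0}U-(\lambda_0-1).
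\]
If $\lambda_0>1$, this uniform gap allows $\lambda_0$ to be lowered, a contradiction. So $U\ge U'$, and by symmetry $U=U'$.

The solution $u_m$ is consequently radial, and it increases with $m$ by Step 1. Since $u_m-1$ is the potential of a positive radial density, $u_m$ decreases with $r$ and $ru_m$ increases with $r$.

\emph{Step 4: formation of a throat.} Let $K=u_m(0)=\sup u_m$. Then $K\to\infty$ as $m\uparrow\mc$. Otherwise the increasing limit of $u_m$ would be a bounded solution of mass $\mc$, whereas $\mc\notin\mathcal I$.

Lemma \ref{l1} gives
\begin{equation}
\hat u_m-1\le m\min(2K/l_0,\,1/r).
\label{hatu}
\end{equation}
By Lemma \ref{l2} i), it follows that $-\nabla^2u_m\le8mK^3/l_0^3$. Integrating radially and using $m<9l_0/4$, we find
\[
u_m(r)\ge K-3K^3r^2/l_0^2 .
\]
Thus $u_m\ge2K/3$ for $r\le l_0/(3K)$. Beyond this radius, $ru_m\ge2l_0/9$ by monotonicity. Altogether,
\begin{equation}
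u_m\ge\tfrac29\min(K,\,l_0/r).
\label{throat}
\end{equation}
By \eqref{hatu} and \eqref{throat}, Lemma \ref{l2} iii) applies with $W=\max\{1,\min(K,l_0/r)\}$ and $\Gamma=6$. This proves the curvature bound in iv).

\emph{Step 5: heavy sources.} Let $U$ be any solution for a configuration with $m_i\ge\mc$. It is a supersolution for a single source at $x_i$ of any mass $m<\mc$. Hence $U(x)\ge u_m(x-x_i)$. Letting $m\uparrow\mc$ in \eqref{throat}, we get
\[
U(x)\ge\frac{2l_0}{9|x-x_i|}.
\]
So $U$ is unbounded, and Lemma \ref{l1} v) proves iii). The increasing limit of $u_m$ solves the equation with mass $\mc$, so it equals $1+\mc/r$. This completes iv).

\emph{Step 6: light sources.} It remains to construct a bounded supersolution when there are several sources, all with $m_i<\mc$. Let $M=\sum_im_i$, let $2d$ be the smallest distance between two sources, and put $\lambda=1+2M/d$. By \eqref{dil}, the bounded functions $W_i(x)=(D_\lambda u_{m_i})(x-x_i)$ obey
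\[
W_i=\lambda+m_iV_{W_i}(\cdot,x_i).
\]
Define the bounded function
\[
\bar U=1+\frac Md+\sum_im_iV_{W_i}(\cdot,x_i).
\]
On the ball of radius $d$ about $x_i$, the terms of the other sources add up to at most $M/d$. Hence $\bar U\le W_i$ there. Lemma \ref{l1} iii) then gives, everywhere,
\[
\T\bar U\le1+\sum_im_i\Big(V_{W_i}(\cdot,x_i)+\frac1d\Big)=\bar U .
\]
This proves ii).
\end{proof}

For a single source with $m<l_0$, the proof also brackets the solution in closed form. From $\T1\le u_m\le\T K$, with $K=l_0/(l_0-m)$, we have
\begin{equation}
1+\frac{m}{\sqrt{r^2+l_0^2}}\ \le\ u_m\ \le\ 1+\frac{m}{\sqrt{r^2+(l_0-m)^2}} .
\label{bracket}
\end{equation}
The left-hand side is the result of smearing in flat space. It is a Bonnor-type profile \cite{LW}, and it is only the first iterate. At first order in $m$, \eqref{bracket} gives
\[
-g_{00}=1-\frac{2m}{\sqrt{r^2+l_0^2}},\qquad A_t=1-\frac{m}{\sqrt{r^2+l_0^2}},
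\]
so both T-duality potentials are recovered. At larger mass, the source stretches the space around itself and the smearing stays confined to a lengthening throat. At $m=\mc$ the throat becomes infinite, and none of the source reaches the exterior.

\section{Black holes of large mass}
\label{sec:heavy}

Theorem \ref{t1} restricts each mass separately and places no limit on the total. We now show that light sources can reproduce the exterior of a large black hole, with a curvature bound that does not depend on its mass.

\begin{theorem}\label{t2}
Let $M\ge7l_0$, and choose an integer $N$ with $m=M/N^3\le l_0/2$. Divide a cube of side $b$, centred at the origin, into $N^3$ equal cells. Put a source of mass $m$ at the centre of each cell, and let $U_b$ be the smallest solution. Then:
\begin{enumerate}[i)]
\item $U_b$ is smooth and bounded, and it obeys \eqref{curv} with constants independent of $M$, $N$ and $b$.
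\item As $b\to0$, $U_b\to1+M/r$ with all derivatives, uniformly on compact subsets of $\R^3\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cube lies in the ball $r\le b$. Put $W=1+M/\max(r,b)$. Then $|\nabla(1/W)|\le1/M\le1/l_0$.

\emph{Upper bound.} Given $x$, every source $x_i$ except a nearest one lies at a distance of at least $b/(2N)$ from $x$. For $y$ in the cell of such a source, $|x-y|\le(1+\sqrt3)|x-x_i|$. Summing over these sources,
\[
{\sum_i}'\frac{m}{|x-x_i|}\le(1+\sqrt3)\,\frac M{b^3}\int_{|y|\le b}\frac{d^3y}{|x-y|}\le\frac{18M}{\max(r,b)} .
\]
For a constant $K$, the nearest source contributes at most $mK/l_0\le K/2$ to $\T K$. Hence $K=2+36M/b$ is a supersolution, and $U_b\le K$.

The nearest source contributes at most $2mK/l_0\le K$ to $\hat U_b$, and $K\le72W$ for $r\le2b$. For $r\ge2b$, it contributes at most $2m/r\le2W$. Therefore $\hat U_b\le90W$ everywhere.

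\emph{Lower bound.} Define $\beta(r)$ by \eqref{beta}, and let $r\ge2b$. The ball of radius $r/2$ about any source lies in $|x|\le r$. Also, every point with $|x|\le r$ is within $3r/2$ of every source. Lemma \ref{l1} iv), with $d=r/2$ and $K=\beta/r$, gives
\[
\beta\ge\tfrac23M\exp(-4\varkappa l_0^2/\beta^2).
\]
The value $\beta=M/3$ violates this inequality, since
\[
36\varkappa\, l_0^2/M^2\le36\varkappa/49<\ln2 .
\]
As $\beta$ is continuous and tends to infinity, $\beta>M/3$ for all $r\ge2b$. Thus
\begin{equation}
U_b\ge\frac{M}{3\max(r,2b)} .
\label{low}
\end{equation}
Together with $U_b\ge1$, this gives $U_b\ge W/7$. Lemma \ref{l2} iii) applies with $\Gamma=90$ and proves i).

\emph{The limit.} Let $w_b(z)=M/(3|z|+6b)$. By \eqref{low}, $U_b(z)\ge w_b(z-x_i)$ for every source. Hence
\[
V_{w_b}(x-x_i,0)\le V_{U_b}(x,x_i)\le\frac1{|x-x_i|}.
\]
As $b\downarrow0$, $w_b$ increases to $M/(3|z|)$. By Lemma \ref{l1} i) and v), $V_{w_b}(z,0)$ increases to $1/|z|$. These potentials are radial and nonincreasing, and $|x_i|\le b$. So both bounds tend to $1/r$ at each $x\ne0$, and $U_b\to1+M/r$ pointwise.

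Finally, $U_b\le90W$ is locally bounded away from the origin, uniformly in $b$. The estimates \eqref{der} then give convergence of all derivatives.
\end{proof}

By \eqref{low}, the central redshift diverges as $b\to0$. The solutions are therefore quasi-black holes in the sense of \cite{LZ}. The bound \eqref{curv} controls all polynomial curvature invariants and the tidal forces on static observers. It does not control those on observers falling in from far away, which are known to diverge in quasi-black hole limits \cite{LZ}.

\section{Final remarks}
\label{sec:final}

We have solved the T-duality Einstein--Maxwell equations for static extremal sources, with the form factor evaluated on the solution itself. The stress tensor is conserved without added terms, the dominant energy condition holds, and the weak field is that of Padmanabhan's propagator.

The results differ from those of flat-space smearing in two ways. First, the total mass is exactly $\sum_im_i$. The self-energy term in \eqref{gjn} is absent, and no negative bare mass is needed at large charge. Second, T-duality does not reach outside the horizon of a heavy point source. For $Q=M\gg l_0$, the metric \eqref{gjn} has $-g_{00}\simeq-9\pi l_0/(32M)$ at $r=M$, so it is not extremal. The covariant solution is exactly the extremal Reissner--Nordstr\"om exterior. The role of $l_0$ is instead to set the smallest horizon area, $4\pi\mc^2$, that a single point source can produce.

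Several questions remain open. We have bounded $\mc/l_0$ but not computed it, and its value may change with a different choice of lower-order terms in $\D$. Our uniqueness and non-existence statements hold within the class \eqref{mp}, and for several light sources we have not proved uniqueness. We have not studied stability or the region behind the horizon. Extending the construction to non-extremal or spinning sources requires a new idea, since the closure property \eqref{closure} relies on the balance between gravitational and electric forces.

\end{document}
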